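\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[center]{titlesec}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{Symplectic Hyperbolicity and the Sign of the Euler Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
For every sufficiently large $n$ we construct a closed symplectic hyperbolic, hence symplectic parabolic, manifold $M^{2n}$ with $(-1)^n\chi(M)<0$. This gives a negative answer to a question of Tan, Wang and Zhou. We also show, for every $n\geq2$, that symplectic hyperbolicity and the hard Lefschetz property together do not force the $L^2$ harmonic forms to lie in the middle degree.\\

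\noindent{\bf AMS Classification (2020):} 53D05, 53D35, 57R17.

\section{Main results}

The Chern--Hopf conjecture predicts that $(-1)^n\chi(M)\geq0$ for a closed $2n$-manifold of non-positive curvature. It is known for K\"ahler manifolds. Curvature enters that proof only through the growth of a primitive of the K\"ahler form, and this growth condition makes sense for any symplectic form.

\begin{defi}
A closed symplectic manifold $(M,\omega)$ is symplectic hyperbolic if the lift of $\omega$ to the universal covering $\tilde M$ has a primitive which is bounded in a lifted metric. It is symplectic parabolic if the lift has a primitive of norm at most $c(1+{\rm dist}(x_0,\cdot))$.
\end{defi}

For K\"ahler manifolds, Gromov \cite{Gromov} proved in the hyperbolic case that the $L^2$-Betti numbers $b^{(2)}_k$ vanish for $k\neq n$ and that $(-1)^n\chi>0$. Jost--Zuo \cite{JZ}, Cao--Xavier \cite{CX} and Hitchin \cite{Hitchin} extended the vanishing to the parabolic case, where it gives $(-1)^n\chi\geq0$.

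Tan, Wang and Zhou \cite[Theorem 1.5]{TWZ} state the last inequality for symplectic parabolic manifolds with the hard Lefschetz property, which means that $[\omega]^{n-k}:H^k(M;\R)\to H^{2n-k}(M;\R)$ is bijective for all $k\leq n$. They ask whether this hypothesis can be dropped \cite[Question 1.7]{TWZ}. Positive results under extra conditions on the almost K\"ahler structure appear in \cite{THuang,HTZ}, and a positive answer in general is claimed in the preprint \cite{FW}. Our first theorem shows that the answer is negative, even in the hyperbolic case.

\begin{theo}\label{main1}
There is an integer $n_0$ such that, for every $n\geq n_0$, some closed symplectic hyperbolic $2n$-manifold $M$ satisfies $(-1)^n\chi(M)<0$.
\end{theo}

The hard Lefschetz property does not restore the vanishing theorem either. Below, $L^2\mathcal H^k_{d+d^\Lambda}$ is the space of $L^2$ forms of degree $k$ annihilated by $d$, by the symplectic codifferential $d^\Lambda$, and by $(dd^\Lambda)^*$.

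\begin{theo}\label{main2}
For every $n\geq2$ there is a closed symplectic hyperbolic $2n$-manifold $M$ with the hard Lefschetz property and $b^{(2)}_{n-1}(M)>0$. For $n=2$ it also satisfies $L^2\mathcal H^1_{d+d^\Lambda}(\tilde M)\neq0$.
\end{theo}

This contradicts \cite[Theorem 1.3]{TWZ}, as well as the vanishing of $L^2$-cohomology from which \cite[Theorem 1.5]{TWZ} is deduced.

Theorem \ref{main1} comes from a local phenomenon in dimension six. A six-dimensional Lefschetz fibration $U$ over the disc, with fibre $V$ and $m$ critical points, has $\chi(U)=\chi(V)-m\leq\chi(V)$. Other fillings of $\partial U$ need not obey this bound.

\begin{theo}\label{main3}
There are a six-dimensional Weinstein Lefschetz fibration $U$ over the disc, with fibre $V$, and a Liouville domain $U'$ with the same contact boundary as $U$, such that $\chi(U')>\chi(V)$.
\end{theo}

Thus $U'$ behaves like a negative number of critical points. We insert it in a fibration over a closed surface and take a fibre product of many copies. The contributions of the copies of $U'$ add up, while the contribution of the base is counted once.

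The construction of $U'$ uses the Liouville domains with disconnected boundary of McDuff and Geiges \cite{McDuff,Geiges}, and Lazarev's idea \cite{Lazarev} of obtaining two fillings from two surgeries on one overtwisted manifold. The new ingredient is a bound for the number of Lefschetz critical points on finite coverings (Proposition \ref{few}). It is analogous to the merging of critical points of a smooth function in \cite{Takens}.

\begin{rem}
1) The proof gives no explicit value of $n_0$.

2) The manifolds of Theorem \ref{main1} are not aspherical, so they do not bear on the Chern--Hopf conjecture itself. They do not have the hard Lefschetz property (Remark \ref{notHL}). We therefore neither prove nor disprove the inequality stated in \cite[Theorem 1.5]{TWZ}.
\end{rem}

\begin{ques}
What is the least possible $n_0$? Can a manifold as in Theorem \ref{main1} have the hard Lefschetz property?
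\end{ques}

\section{Lefschetz fibrations on finite coverings}

Liouville and Weinstein domains \cite{CE} are considered up to deformation and rescaling, with corners rounded. A Liouville subdomain is the image of an exact embedding of codimension zero. It may be cut out and replaced by any Liouville domain with the same contact boundary.

Let $\Lambda\subset\partial W$ be a closed Legendrian and $L$ a compact manifold with $\partial L=\Lambda$. Attaching the cotangent disc bundle of $L$ along $\Lambda$ is a Weinstein cobordism. The result $W\cup_\Lambda T^*L$ is homotopy equivalent to $W\cup L$. An exact Lagrangian $R$ in a Weinstein domain $V$ is \emph{regular} if a Weinstein homotopy makes the Liouville field tangent to it. For closed $R$ this means that $V$ is obtained from $T^*R$ by attaching Weinstein handles \cite{EGL}.

A Weinstein Lefschetz fibration $(V;S_1,\dots,S_m)$ is obtained from $V\times D^2$ by attaching handles along Legendrian lifts of exact Lagrangian spheres $S_i\subset V$, placed near successive pages $V\times\{pt\}$ \cite{GP}. We call it \emph{admissible} if each $S_i$ has a \emph{dual disc}, that is, a Lagrangian disc in $V$ with Legendrian boundary meeting $S_i$ transversally in one point. A regular sphere has a dual disc, namely a generic cotangent fibre. Regularity and dual discs persist under finite coverings and under generic handle attachments to $V$.

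\begin{lem}\label{adm}
The vanishing cycles of a holomorphic Lefschetz fibration on a Stein domain are regular. In particular, every six-dimensional Weinstein domain is an admissible Lefschetz fibration.
\end{lem}

\begin{proof}
Let $\phi$ be the plurisubharmonic function defining the boundaries of the fibres. Let $F$ be a holomorphic embedding in $\C^N$ sending a given critical point to $0$. Replace $\phi$ by $g(\phi)+\epsilon|F|^2$, where $g$ is convex, non-decreasing, and zero except near the boundary value. On a nearby smooth fibre, a small sublevel set of this function is the Milnor fibre $T^*S^2$ of the node, whose zero section is the vanishing cycle. The second assertion follows because every Weinstein domain is deformation equivalent to a Stein Lefschetz fibration \cite{GP}.
\end{proof}

Let $(V,\lambda)$ be a four-dimensional Weinstein domain and $\Lambda$ a closed Legendrian surface in $(V\times\R,dz+\lambda)$. The Liouville flow, combined with scaling of $z$, allows us to pass freely between $V$ and its completion. Call $t$ a \emph{good level} if it is a regular value of $z|_\Lambda$ and the Liouville flow carries $K=\Lambda\cap\{z=t\}$ injectively to $\partial V$. The image is a Legendrian link, also denoted by $K$.

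Given a compact surface $C$ with $\partial C=K$, put $V_C=V\cup_KT^*C$. Let $\hat C\subset V_C\times\{t\}$ be the union of $C$ with the flow lines issuing from $\Lambda\cap\{z=t\}$. Let $\Lambda_\pm$ be the closed Legendrians obtained from $(\Lambda\cap\{\pm(z-t)\geq0\})\cup\hat C$ by rounding the corner and pushing slightly into $\{\pm(z-t)>0\}$. The next lemma is a form of Legendrian ambient surgery (cf. \cite{BST,DR}).

\begin{lem}\label{cut}
In the symplectization of $V_C\times\R$ there is a Lagrangian cobordism with negative end $\Lambda$ and positive end $\Lambda_-\sqcup\Lambda_+$. It is obtained from a collar of $\Lambda$ by attaching $C\times[-1,1]$ along $K\times[-1,1]$.
\end{lem}

\begin{proof}
Prolong $\hat C$ slightly backwards along the flow. It meets $\Lambda$ only in $K$, where $\lambda|_\Lambda=-dz\neq0$. Transversally to $K$ we may therefore use the model
$$\lambda=r\,d\theta,\qquad \hat C=\{\theta=0,\ z=t\},\qquad\Lambda=\{r=1,\ z-t=-\theta\},$$
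in which the prolongation is $r<1$. The front coordinate in the standard neighbourhood $J^1\hat C$ is $z-t+r\theta$. Bend $\Lambda$ so that $r=1-\theta^2$ near $K$. Its front coordinate becomes $-\frac23\theta^3$. So its front is $\pm\rho_0^{3/2}$, where $\rho_0$ is positive exactly on the prolongation, and the lower sheet belongs to $\{z<t\}$.

Increase $\rho_0$ through a generic family $\rho_s$, $s>0$, with $\partial_s\rho_s\geq0$, until it is positive and small on all of $\hat C$. Keep the family fixed near the edge of the prolongation, and constant for small and for large $s$. The fronts $\pm s\rho_s^{3/2}$ define a Lagrangian in $T^*(\hat C\times\R_+)$, which is the symplectization of $J^1\hat C$. It is embedded because $\partial_s(s\rho_s^{3/2})>0$ where $\rho_s>0$. Extend it by the cylinder over the rest of $\Lambda$.
\end{proof}

\begin{lem}\label{slab}
After a Legendrian isotopy of $\Lambda$, there are good levels $t_0<\dots<t_N$, with $\Lambda\subset\{t_0<z<t_N\}$ and with pairwise disjoint links $K_j\subset\partial V$, having the following property. Let $P_j$ be the union of the slab $\Lambda\cap\{t_{j-1}\leq z\leq t_j\}$ with the flow lines issuing from its boundary. Then $P_j$ is Legendrian isotopic to the lift of a regular Lagrangian in $V$. During the isotopy its two ends remain flow cylinders over disjoint links, each at a constant height.
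\end{lem}

\begin{proof}
Attach the $2$-handles of $V$ last. For generic $\Lambda$ all but finitely many levels are good, and at each remaining level exactly one of the following happens:

(a) the projection to $\partial V$ has one double point, with distinct tangents;

(b) $z|_\Lambda$ has one non-degenerate critical point;

(c) the level crosses the core of a $2$-handle at one point.

\noindent We prove the property for every sufficiently thin slab $|z-t|\leq\epsilon$, with $\epsilon$ locally uniform near good levels. Compactness then gives the subdivision, and a small perturbation makes all the links disjoint. Translate $z$ so that $t=0$, and write $P$ for the slab with its two cylinders.

Except in case (c), $P$ lies over the symplectization $((0,\infty)\times\Gamma,r\beta)$ of $\Gamma=\partial V$. With $p=1/r$, the contact structure is the kernel of $\beta+p\,dz$. Moving the $\Gamma$-coordinate by the Reeb flow for time $pz$ turns this form into $\beta-z\,dp$. Hence the slices $p={\rm const}$ of $P$ form a movie of Legendrian curves in $\Gamma$. The movie determines $P$, and reparametrizing it is a Legendrian isotopy.

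We shall check that, as $p$ decreases, the movie consists of isotopies of embedded links, births of standard unknots, and saddles in which two facing cusps merge into two parallel arcs. Then $P$ is isotopic to the lift of the decomposable Lagrangian filling with these moves \cite{EHK}. Decomposable fillings are regular \cite{CET}: a birth or a saddle is a Weinstein $0$- or $1$-handle, cancelled by a handle disjoint from the Lagrangian.

\emph{Good levels and case (a).} Along a branch of the level choose Darboux coordinates with $\beta=du-y\,dx$, in which the branch projects to the $x$-axis. Let $h(x)>0$ be the value of $p$ on the branch. Then $\Lambda$ is given by
$$u=-h(x)z+O(z^2),\qquad y=u_x,\qquad p=-u_z.$$
For small $\epsilon$, linear interpolation removes the error term and makes $h$ a Morse function. The slice of $P$ at $p$ now has the front
$$u=\pm\epsilon\,(h(x)-p)\quad\hbox{over}\quad\{h\geq p\},$$
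whose corners become cusps on rounding. There is a birth at each maximum of $h$ and a saddle of the required kind at each minimum. At the double point in case (a), the two branches have values $h_1\neq h_2$, since $\Lambda$ is embedded. Their strands are separated in the Reeb direction by at least $\epsilon|h_1-h_2|-O(\epsilon^2)$, so they never meet.

\emph{Case (b).} At the critical point $\Lambda$ is tangent to $\partial_p$. In suitable Darboux coordinates it is therefore a graph $u=S(x,w)$, $y=S_x$, $z=S_w$, where $w=p-p_0$ and $u$ includes the Reeb shift. By a small preliminary isotopy we may assume that
$$z=ax^2+bw^2,\qquad y=2axw,\qquad ab\neq0.$$
Along the flow line issuing from a boundary point $(x,w_0)$ of the slab, $x$ and $y=2axw_0$ are constant, and $u$ is an affine function of $w\leq w_0$ with slope $\pm\epsilon$. Two points of a slice can thus have the same $(x,y)$ only if $x=0$.

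Over $x=0$ the slab is the interval $|w|\leq w_*=\sqrt{\epsilon/|b|}$, in whose interior $|S_w|<\epsilon$. The flow lines from its two ends have the same slope $\pm\epsilon$. So the one from $w_*$ meets neither the rest of the interval nor the one from $-w_*$. The only critical point of $p$ in this chart is the turning point $(0,w_*)$. It is a birth if $ab>0$ and a saddle of the required kind if $ab<0$. Outside the chart the previous case applies. Its interpolation can be cut off on the arcs leaving the chart, since there $h'\neq0$ and $y$ separates the strands.

\emph{Case (c).} By genericity the level misses the cocores of the $2$-handles. Hence $P$ lies over the symplectization of the boundary of the subcritical part of $V$, and the level is good for that subdomain. The first case makes $P$ regular in the subdomain. It moves the ends by $o(\epsilon)$, whereas their distance from the attaching circles is of order $\epsilon$. So the $2$-handles are attached in the complement of the ends, and regularity persists.
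\end{proof}

The point of the next proposition is that $m_1$ is not multiplied by the degree of the covering.

\begin{prop}\label{few}
Let $W_0$ be a six-dimensional admissible Lefschetz fibration with $m_0$ critical points. Let $W=W_0\cup_\Lambda T^*L$, where $L$ is a disjoint union of solid tori. There is a constant $m_1$ with the following property. If $\tilde W\to W$ is a connected $k$-fold covering in which every component of $L$ has connected preimage, then $\tilde W$ is a Liouville subdomain of an admissible Lefschetz fibration with at most $km_0+m_1$ critical points.
\end{prop}

\begin{proof}
Let $V$ be the fibre of $W_0$. By general position $\Lambda$ misses the skeleton of a page of $\partial W_0$. It can therefore be isotoped into a neighbourhood $V\times I$ of another page, which we treat as $V\times\R$. Apply Lemma \ref{slab}, and lift the slabs and their isotopies to the covering. The number $N$ of slabs does not depend on $k$. The lifted fibration $\tilde W_0$ has fibre $\tilde V$ and $km_0$ critical points.

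\emph{Step 1: cutting $\tilde L$ into handlebodies.} Let $T$ be a component of $\tilde L$. Let $T_j$, $j_-\leq j\leq j_+$, be the non-empty slabs of $\partial T$. We construct disjoint connected surfaces $C_j\subset T$, with $\partial C_j=\partial T\cap\{z=t_j\}$, which cut $T$ into connected handlebodies $H_j$ satisfying
$$\partial H_j=C_{j-1}\cup T_j\cup C_j,\qquad C_{j_--1}=C_{j_+}=\emptyset.$$
For $j<j_+$, take a collar of $C_{j-1}\cup T_j$ in the part of $T$ not yet used, and join its components by $1$-handles. Call the result $H_j$ and its new boundary $C_j$. Since $\partial T$ is connected, $C_{j-1}\cup T_j$ has no closed component, so $H_j$ is a handlebody. The unused part stays connected. The last part becomes a handlebody after drilling out finitely many arcs with ends on $C_{j_+-1}$. We add neighbourhoods of these arcs to $H_{j_+-1}$ as $1$-handles.

From now on $C_j$ and $H_j$ denote the unions over all $T$. There are at most $Nb_0(L)$ handlebodies.

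\emph{Step 2: cutting $\tilde\Lambda$.} Enlarge the fibre to $V'=\tilde V\cup\bigcup_jT^*C_j$. Lemma \ref{cut} gives a Lagrangian cobordism from $\tilde\Lambda$ to the union of the Legendrians $R_j=C_{j-1}\cup\tilde P_j\cup C_j\cong\partial H_j$. These lie in disjoint ranges of $z$. After spreading them apart, we may isotope each one independently. By Lemma \ref{slab}, $R_j$ is isotopic to the lift of a closed Lagrangian which is regular in $\tilde V\cup T^*C_{j-1}\cup T^*C_j$, and hence in $V'$.

\emph{Step 3: cutting into balls.} Choose disjoint discs $D_j\subset H_j$ which split every component of $H_j$ into two balls, each disc separating one ball from the other. Choose a small function $f$ on $R_j$ with regular zero set $\partial D_j$, having opposite signs on the two balls of each component.

Use a Weinstein structure in which $V'$ is built from $T^*R_j$, and perturb the lift of $R_j$ to the graph of $-df$ with $z=f$. Generically $0$ is a good level, and its flow lines are conormal rays over $\partial D_j$. Apply Lemma \ref{cut} with $C=D_j$. Each resulting component is a sphere, consisting of the graph over $\{f\leq0\}$ or $\{f\geq0\}$, the rays, and the discs. Its projection to the enlarged fibre is embedded, and a cotangent fibre of one of the discs is a dual disc for it. Spheres in the same range of $z$ have disjoint projections, so they may be ordered arbitrarily.

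Attaching handles along these spheres gives an admissible Lefschetz fibration $U\supset\tilde W_0$ with at most $km_0+2Nb_0(L)$ critical points. The cobordisms and the cores of the new handles form a Lagrangian in $U\setminus{\rm int}\,\tilde W_0$ with Legendrian boundary $\tilde\Lambda$. By construction it is diffeomorphic to $\tilde L$ relative to the boundary. The Lagrangian neighbourhood theorem now embeds $\tilde W$ in $U$. The embedding is exact, because it is exact on $\tilde W_0$ and $H^1(\tilde W;\R)\to H^1(\tilde W_0;\R)$ is injective. Take $m_1=2Nb_0(L)$.
\end{proof}

\section{Liouville fillings with large Euler number}

\begin{lem}\label{E}
For every $g\geq1$ there is a simply connected six-dimensional Liouville domain $E$ with $\chi(E)=4g-1$ whose boundary is diffeomorphic to $S^5$.
\end{lem}

\begin{proof}
The homology sphere $N=\Sigma(2,3,7)$ is a compact quotient of $PSL_2(\R)$, so $G=[0,1]\times N$ is a Liouville domain \cite{McDuff,Geiges}. Let $F$ be a surface of genus $g$ with one boundary circle. The Liouville domain $G\times F$ has $\chi=0$ and $H^2=0$. Its boundary is $N\times\Sigma_{2g}$, which has $H_1=\Z^{4g}$ and $H_2=\Z$.

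Attach $4g+2$ two-handles, along the standard generators of $\pi_1(\Sigma_{2g})$ and two generators of $\pi_1(N)$. Choose the framings and the extension of the almost complex structure so that $c_1=0$. The new boundary is simply connected and spin. Its second homology is that of the cobordism, an extension of $\ker(\Z^{4g+2}\to\Z^{4g})$ by $\Z$, and so equals $\Z^3$. By Smale's classification \cite{Smale} the boundary is $\#^3(S^2\times S^3)$.

Three $3$-handles turn the boundary into $S^5$, and the almost complex structure extends over them since $c_1=0$. By Eliashberg's existence theorem \cite{CE}, an almost complex six-dimensional cobordism with handles of index at most three has a Weinstein structure extending the contact structure on its negative end. The resulting Liouville domain has $\chi=4g+2-3$.
\end{proof}

Let $A$ and $B$ be four-dimensional Weinstein domains with the same contact boundary $\Gamma$. Put
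$$Y(A,B)=\big(A\cup(\Gamma\times[-1,1])\cup B\big)\times S^1,$$
with contact form $\lambda+\sigma\,ds$. Here $s\in S^1$, and $\sigma$ is the coordinate on $[-1,1]$, extended by $1$ on $A$ and by $-1$ on $B$. Thus $Y(A,A)=\partial(A\times D^*S^1)$.

Suppose that the same $2$-handle $h$ is attached to $A$ and to $B$ along a knot $\kappa\subset\Gamma$. The effect on $Y(A,B)$ is that of attaching $h\times D^*S^1$, that is, $T^*(D^2\times S^1)$, along the Legendrian torus $\kappa\times\{0\}\times S^1$.

\begin{lem}\label{AB}
There are $A$ and $B$, with $\Gamma$ connected, such that $Y(A,B)$ is overtwisted.
\end{lem}

\begin{proof}
Consider $A_0\subset\C\times T^*S^1$ and $B_0\subset T^*T^2$. Both have Liouville form $q\,d\theta+p\,d\varphi$ and are defined by $p^2+q^2\leq1$; in $A_0$, the coordinate on $\C$ is $\sqrt{2q}\,e^{i\theta}$. Their boundaries contain the same region $\mathcal N=\{q\geq1/2\}$. Attach a $1$-handle to $A_0$ so that the complement of $\mathcal N$ is connected in both boundaries.

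These two complements differ by contact $(\pm1)$-surgery on a Legendrian link in the interior. This is the theorem of Ding and Geiges, whose proof in \cite{DGS} works relative to the boundary. Indeed, one $(+1)$-surgery makes each complement overtwisted, and further surgeries identify the underlying manifolds. Lutz twists, which are $(+1)$-surgeries, make the plane fields homotopic relative to the boundary. Eliashberg's classification of overtwisted structures then applies, and every $(\pm1)$-surgery can be undone by a $(\mp1)$-surgery on a push-off.

Form $A$ by attaching $2$-handles along the $(-1)$-components of the link. Form $B$ from $B_0$ by attaching the $2$-handles which undo the $(+1)$-components. Then $\partial A=\partial B$, and all handles miss $\mathcal N$.

The sets $\{p=0,\ q\geq0\}$ in $A_0$ and $B_0$ are joined across $\mathcal N$, at $s=0$, into an embedded $D^2\times S^1_\varphi\subset Y(A,B)$. The contact form restricts to it as $q\,d\theta$, with $q$ vanishing exactly at the centre and on the boundary of $D^2$. This is the product of a flat overtwisted disc with a circle. Tilting it to $s=\epsilon q$ near the boundary gives a plastikstufe with core $S^1$. A contact manifold containing such a plastikstufe is overtwisted \cite{YHuang,CN}.
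\end{proof}

We shall use the following standard fact twice \cite{EH}. A closed connected contact $3$-manifold has a supporting open book whose page $F$ has genus at least three and connected boundary. Attaching a Weinstein handle along a non-separating curve in a page multiplies the monodromy by the corresponding positive Dehn twist. In this way one can reach the monodromy $t^j$ for some $j>0$, where $t$ is the boundary twist. Moreover $t^j$ is itself a product of positive twists along non-separating curves.

\begin{lem}\label{round}
There are a closed connected overtwisted contact $5$-manifold $Y_0$ and a Legendrian $\Lambda_0=\partial L\subset Y_0$, with $L$ a disjoint union of solid tori, such that attaching $T^*L$ turns $Y_0$ into the boundary of a Weinstein domain $W_0=V_1\times D^*S^1$. The class $[ds]$ extends over this cobordism and equals $1$ on the core of each solid torus.
\end{lem}

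\begin{proof}
Take $A,B,\Gamma$ from Lemma \ref{AB}. We build a Weinstein cobordism $\mathcal C$ with negative end $\Gamma\sqcup\Gamma$. First attach the same handles to each copy of $\Gamma$, so as to reach the open book $(F,t^j)$. Then attach the Weinstein cobordism $F\times T^*[-1,1]$ along one page of each copy. The positive end is the open book $(F,t^{2j})$ \cite{Avdek}.

The exchange of the two copies extends, by $-1$ on $T^*[-1,1]$, to an involution $\iota$ of $\mathcal C$. On the positive end $\iota$ is the deck transformation of the double covering $(F,t^{2j})\to(F,t^j)$ branched along the binding. The open book $(F,t^{2j})$ carries a contact form whose Reeb flow is a circle action permuting the pages, with the binding as an orbit of isotropy $\Z/2j$. The deck transformation is the half turn of this action. Invariant contact structures supported by the open book are equivariantly isotopic, by the usual convex interpolation. Hence $\iota$ is contact isotopic to the identity on the positive end.

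It follows that $V_1=(A\sqcup B)\cup\mathcal C$ and $V_2=(B\sqcup A)\cup\mathcal C$ are equivalent relative to their common boundary. Therefore $Y(V_1,V_2)=\partial(V_1\times D^*S^1)$.

Order the handles of $\mathcal C$ by index. Let $\mathcal C'$ be the part formed by the $1$-handles, attached away from $\mathcal N$, and put
$$Y_0=Y\big((A\sqcup B)\cup\mathcal C',\ (B\sqcup A)\cup\mathcal C'\big).$$
This manifold is connected and still contains the plastikstufe. The $2$-handles of $\mathcal C$ give the solid tori $D^2\times S^1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main3}.}
Fix $Y_0,\Lambda_0,L,W_0$ as in Lemma \ref{round}. By Lemma \ref{adm}, $W_0$ is an admissible Lefschetz fibration, say with $m_0$ critical points. Only now choose $E$ by Lemma \ref{E}, with $\chi(E)\geq m_0+2$.

Form the contact connected sum $Y_0\#\partial E$ in a small ball away from $\Lambda_0$ and the plastikstufe. It is an overtwisted structure on $Y_0$ which agrees with the original one outside the ball. The two are homotopic as almost contact structures, since $\pi_5(SO(5)/U(2))=\pi_5(\C P^3)=0$. Homotopic overtwisted structures on a closed manifold are isotopic \cite{BEM}. So there is a contactomorphism $\psi:Y_0\#\partial E\to Y_0$ smoothly isotopic to the identity.

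Put $\Lambda_1=\psi(\Lambda_0)$, made disjoint from $\Lambda_0$ by general position. Attaching $T^*L$ to $Y_0$ along $\Lambda_0$ gives $\partial W_0$, and attaching it along $\Lambda_1$ gives $\partial(W_0\natural E)$. Performing both attachments, in either order, we see that
$$W=W_0\cup_{\Lambda_1}T^*L\qquad\hbox{and}\qquad W'=(W_0\natural E)\cup_{\Lambda_0}T^*L$$
have the same contact boundary. Their Euler numbers are $\chi(W)=0$ and $\chi(W')=\chi(E)-1\geq m_0+1$.

The class $[ds]$ is preserved by $\psi$ and extends uniquely over the two copies of $T^*L$. It therefore gives integral classes on $W$ and $W'$ which agree on the boundary. Let $\tilde W$ and $\tilde W'$ be the associated cyclic coverings of degree $k$. Every solid torus has connected preimage. By Proposition \ref{few}, $\tilde W$ is a Liouville subdomain of an admissible Lefschetz fibration $U$, with some fibre $V$ and at most $km_0+m_1$ critical points. Replace $\tilde W$ by $\tilde W'$ to obtain $U'$. Then
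$$\chi(U')=\chi(U)+k\chi(W')\geq\chi(V)-km_0-m_1+k(m_0+1)=\chi(V)+k-m_1.$$
Since $m_1$ does not depend on $k$, we may take $k>m_1$. Note that $U$ is admissible.\qed

\section{Closed symplectic hyperbolic manifolds}

\begin{defi}
A hyperbolic closure of a Liouville domain $(V,\lambda)$ is a closed connected symplectic manifold $(X,\omega)$, containing $V$ with codimension zero, such that
\begin{equation}\label{closure}
\omega=c^*\eta+d\mu.
\end{equation}
Here $c:X\to Q$ is a smooth map to a product of closed hyperbolic surfaces which is constant near $V$, the form $\eta$ is a sum of area forms of the factors, and $\mu|_V$ is a positive constant multiple of $\lambda$.
\end{defi}

The area form of the hyperbolic plane has a bounded primitive. So \eqref{closure} implies that $X$ is symplectic hyperbolic. An expression of the form \eqref{closure} persists when a Liouville subdomain of $V$ is replaced by another Liouville filling of its boundary, since $c$ extends as a constant and $\mu$ extends as a Liouville form.

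Let $\mathcal G(V)$ be the group of compactly supported symplectomorphisms $\phi$ for which $\phi^*\lambda-\lambda$ has a compactly supported primitive, modulo compactly supported Hamiltonian isotopy.

\begin{lem}\label{close}
Suppose that $V$ has a hyperbolic closure $X$, and that the monodromy $\tau_{S_1}\cdots\tau_{S_m}$ is a product of commutators in $\mathcal G(V)$. Then $(V;S_1,\dots,S_m)$ has a hyperbolic closure which is a Lefschetz fibration $\pi$ with fibre $X$ and $m$ critical points, over a closed surface $\Sigma$ of genus at least two. The given domain lies over a disc $D\subset\Sigma$.
\end{lem}

\begin{proof}
The relation defines an exact Lefschetz fibration over $\Sigma$ with fibre $V$ and all critical values in $D$ (cf. \cite{Seidel}). It has a $1$-form which restricts to a Liouville form on the fibres and equals $\lambda$ near the trivialized horizontal boundary. Glue in $(X\setminus V)\times\Sigma$. Then $\mu$ extends by a multiple of this $1$-form, and $c$ extends by a constant. If $\sigma$ is an area form on $\Sigma$, the form $c^*\eta+d\mu+K\pi^*\sigma$ is symplectic for large $K$.

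Choose $b:\Sigma\to\Sigma$ homotopic to the identity and constant near $D$. Write $\sigma=b^*\sigma+d\nu$, with $\nu$ a radial Liouville form on $D$. The symplectic form equals
$$(c,b\circ\pi)^*(\eta+K\sigma)+d(\mu+K\pi^*\nu).$$
On the part over $D$ with fibre $V$, the form $\mu+K\pi^*\nu$ is a Liouville form of $(V;S_1,\dots,S_m)$.
\end{proof}

\begin{lem}\label{close4}
Every connected four-dimensional Weinstein domain has a hyperbolic closure $X$ with $\chi(X)>0$.
\end{lem}

\begin{proof}
Write the domain as a Lefschetz fibration \cite{GP}, and enlarge the fibre to a surface $F$ of genus at least three with connected boundary. Then $\mathcal G(F)$ is the mapping class group of $F$, which is perfect \cite{Harer}. Let $\bar F$ be the union of $F$ with a one-holed surface of genus two. The map $\bar F\to\Sigma_2$ collapsing $F$ makes $\bar F$ a hyperbolic closure of $F$. Lemma \ref{close} gives $X$, with $Q=\Sigma_2\times\Sigma$ and $\chi(X)=\chi(\bar F)\chi(\Sigma)+m>0$.
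\end{proof}

\begin{lem}\label{torsion}
Let $(V;S_1,\dots,S_m)$ be admissible, with $\dim V=4$. Then $V$ is a Weinstein subdomain of a connected Weinstein domain $V^+$ such that $(\tau_{S_1}\cdots\tau_{S_m})^2$ is a product of commutators in $\mathcal G(V^+)$.
\end{lem}

\begin{proof}
We use a relation found by Oba \cite{Oba}. Let $V_6$ be the complement of a smooth anticanonical curve in the del Pezzo surface of degree six. This surface is a hyperplane section of both $(\C P^1)^3$ and the flag threefold. Lefschetz pencils on these threefolds have $12-8=4$ and $12-6=6$ critical points, and in both cases the monodromy on $V_6$ is the fibred twist along the boundary. Hence a product of four Dehn twists equals a product of six in $\mathcal G(V_6)$; the isotopy is Hamiltonian because $H^1_c(V_6;\R)=0$. All ten spheres have dual discs, by Lemma \ref{adm}.

Let $S$ be one of the $S_i$ and $S'$ one of the ten spheres. Join $V$ to $V_6$ by a $1$-handle with feet on the boundaries of their dual discs. Attach a $2$-handle along the boundary of the resulting boundary sum of discs. This creates a Lagrangian sphere meeting each of $S$ and $S'$ transversally once. By the braid relation \cite{Seidel}, $\tau_S$ and $\tau_{S'}$ become conjugate.

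Do this for all pairs $(S,S')$, and call the result $V^+$. In the abelianization of $\mathcal G(V^+)$ all these twists have the same class $\tau$. The relation gives $4\tau=6\tau$, so $2m\tau=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
Take $U=(V;S_1,\dots,S_m)$ and $U'$ from the proof of Theorem \ref{main3}. Take $V^+$ from Lemma \ref{torsion}, and a hyperbolic closure $X$ of $V^+$ from Lemma \ref{close4}. Apply Lemma \ref{close} to $(V^+;S_1,\dots,S_m,S_1,\dots,S_m)$. This domain contains two disjoint copies of $U$, and we replace both by $U'$.

We obtain a closed symplectic hyperbolic $6$-manifold $(M_1,\omega_1)$. Extend the projection smoothly over the copies of $U'$, with values in the interior of $D$, to get $\pi:M_1\to\Sigma$. Outside $D$ this is a bundle with symplectic fibre $X$, and $\omega_1$ is positive on the planes symplectically orthogonal to the fibres. The part $Z=\pi^{-1}(D)$ satisfies
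$$\chi(Z)=\chi(X)+w,\qquad w=2\big(\chi(U')-\chi(V)\big)>0.$$

Choose disjoint closed discs $D_1^+,\dots,D_r^+\subset\Sigma$, and smaller discs $D_i\subset{\rm int}\,D_i^+$. Let $g_i:\Sigma\to\Sigma$ be a smooth map which collapses each $D_j^+$ with $j\neq i$ to a point. We require that $g_i$ be an orientation-preserving diffeomorphism from the complement of these discs to the complement of these points, and that $g_i(D_i)=D$. Put
$$M=\{(s,x_1,\dots,x_r)\in\Sigma\times M_1^r\ :\ \pi(x_i)=g_i(s)\hbox{ for all }i\},\qquad\omega=\sum_i{\rm pr}_i^*\omega_1.$$
At any point, $\pi$ fails to be a submersion at $x_i$ for at most one $i$, and for that $i$ the map $g_i$ is a local diffeomorphism at $s$. So $M$ is a closed connected manifold of dimension $4r+2$.

The form $\omega$ is non-degenerate. If $s\in D_i^+$, then $dg_j=0$ for $j\neq i$, and the tangent space of $M$ is the symplectic direct sum of $TM_1$ and $r-1$ copies of $TX$. Elsewhere $M$ is a bundle with symplectic fibre $X^r$. On the plane orthogonal to this fibre, $\omega$ is a sum of $r$ positive area forms. Moreover $M$ is symplectic hyperbolic, since each ${\rm pr}_i^*\omega_1$ has the form \eqref{closure}.

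The part of $M$ over $D_i$ is $Z\times X^{r-1}$. Hence
\begin{align*}
\chi(M)&=(\chi(\Sigma)-r)\chi(X)^r+r\chi(Z)\chi(X)^{r-1}\\
&=\chi(X)^{r-1}\big(\chi(\Sigma)\chi(X)+rw\big),
\end{align*}
which is positive for large $r$. Fix such an $r$ and put $n_0=2r+1$. As $n_0$ is odd, $(-1)^{n_0}\chi(M)<0$. For $n>n_0$, take the product of $M$ with $n-n_0$ surfaces of genus two.\qed

\begin{rem}\label{notHL}
The manifold $M$ contains $E\times X^{r-1}$. Here $E$ is simply connected, $\partial E$ is a sphere, and $H^2(E;\R)\neq0$ because $\chi(E)>1$. A non-zero class $x\in H^2_c(E;\R)$ extends by zero to a class on $M$ which is non-zero on some $2$-sphere. Since $\omega_1$ is exact on $E$, we have $[\omega]^{2r-1}x=0$. So $M$ is not aspherical and does not have the hard Lefschetz property.
\end{rem}

\noindent{\bf Proof of Theorem \ref{main2}.}
Let $G=[0,1]\times N$ be the Liouville domain used in Lemma \ref{E}. For each of its boundary components choose an open book $(F_\pm,\phi_\pm)$ as in the paragraph before Lemma \ref{round}. Attach $2$-handles to make the monodromy a product of positive non-separating twists. Then attach further $2$-handles along standard generators of $\pi_1(F_\pm)$. The result is a simply connected Liouville domain $G'$. Its boundary is $\partial V_-\sqcup\partial V_+$, where $V_\pm$ is a simply connected Lefschetz fibration with fibre $F_\pm$.

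Let $c_\pm:X_\pm\to Q_\pm$ be the hyperbolic closure of $V_\pm$ built from this fibration in Lemma \ref{close4}. The map $c_\pm$ has degree one. It is an isomorphism on $\pi_1$, since the vanishing cycles kill $\pi_1(F_\pm)$ and the rest of the fibration is a product.

In $X_-\sqcup X_+$ replace $V_-\sqcup V_+$ by $G'$. This gives a closed connected symplectic $4$-manifold $(M,\omega)$ and a map $c:M\to Q_-\vee Q_+\subset Q_-\times Q_+$ for which \eqref{closure} holds. So $M$ is symplectic hyperbolic. By van Kampen's theorem,
$$\pi_1(M)=\pi_1(Q_-)*\pi_1(Q_+).$$
Also $c_*[M]=[Q_-]+[Q_+]$. Hence the pairing $(a,b)\mapsto\int_M\omega\wedge a\wedge b$ on $H^1(M;\R)$ is the direct sum of the corresponding pairings for the K\"ahler surfaces $Q_\pm$. It is non-degenerate, which in dimension four is the hard Lefschetz property.

A free product of two infinite groups has first $L^2$-Betti number at least one \cite{Luck}. So $\tilde M$ carries a non-zero $L^2$ one-form $\alpha$ with $d\alpha=d^*\alpha=0$. On one-forms, $d^\Lambda\alpha$ is up to sign the contraction of $d\alpha$ with $\omega$, so it vanishes. Likewise $(dd^\Lambda)^*\alpha=d^{\Lambda*}d^*\alpha=0$. Thus $\alpha\in L^2\mathcal H^1_{d+d^\Lambda}(\tilde M)$.

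For $n>2$, take the product of $M$ with $n-2$ surfaces of genus two. Hyperbolicity and the hard Lefschetz property pass to products, and the K\"unneth formula gives $b^{(2)}_{n-1}\geq2^{n-2}$.\qed

\end{document}
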